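\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{notation}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dotp}[2]{\left\langle #1 , #2 \right\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}

\title{Bounded-Error Quantum Set Membership Revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the static membership problem, a set of at most $n$ elements from a universe of size $m$ is stored as a table of $s$ bits, and a query must decide whether a given element is in the set by probing few of these bits. Buhrman, Miltersen, Radhakrishnan and Venkatesh (STOC'00) showed that a single randomized probe achieves error probability $\eps$ with $s = O(\eps^{-2} n \lg m)$.

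Radhakrishnan, Sen and Venkatesh (FOCS'00) raised the question of whether quantum probes allow a significantly better dependence on $\eps$. They proved a lower bound of $s = \Omega(\eps^{-1/6} n \lg(m/n)/\lg(1/\eps))$, which places the exponent of $1/\eps$ somewhere between $1/6$ and $2$.

We show that the exponent is $1$. We give a scheme with one quantum probe and $s = O(\eps^{-1} n \lg m)$, and we prove that $s = \Omega(\eps^{-1} n \lg(m/n)/\lg(1/\eps))$ is necessary for $\eps \ge n/m$. The same argument shows that the classical exponent is $2$, so the quantum advantage is quadratic. For $t$ quantum probes, we raise the lower bound on the exponent from $1/(6t)$ to $1/t$, and we attain the exponent $1/t$ with $t+1$ probes.
\end{abstract}

\section{Introduction}
\emph{Static membership} is among the most basic data structure problems. A set $S \subseteq [m]$ with $|S| \le n$ is to be stored so that queries of the form ``is $x \in S$?'' can be answered quickly. In the \emph{bit-probe model}, $S$ is represented by a table $\sigma_S \in \{-1,1\}^s$, and the cost of a query is the number of table entries, or \emph{cells}, that it reads. Every representation needs $s = \Omega(n \lg(m/n))$. The characteristic vector answers queries with one probe but has $s = m$, whereas perfect hashing~\cite{FKS84} has $s = O(n \lg m)$ but makes $O(\lg m)$ probes.

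Buhrman, Miltersen, Radhakrishnan and Venkatesh~\cite{BMRV02} showed that both benefits are available at once if the query algorithm may err. We say that a scheme has \emph{error $\eps$} if, for every $S$ and every $x$, the answer is wrong with probability at most $\eps$. The table is a deterministic function of $S$, and the probability is over the query algorithm alone. Their scheme makes one probe and uses $s = O(\eps^{-2} n \lg m)$ bits. They also proved that, for $n/\eps < m^{1/3}$, a classical one-probe scheme needs $s = \Omega(\eps^{-1} n \lg m/\lg(1/\eps))$.

\paragraph{Quantum Probes.}
Radhakrishnan, Sen and Venkatesh~\cite{RSV02} introduced the quantum version of the model. The table is still a classical string $\sigma$, but it may be read in superposition. A \emph{quantum probe} is an application of the unitary
\[
O_\sigma : |i,b,z\rangle \mapsto \sigma_i^{\,b}\, |i,b,z\rangle \;,
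\]
where $i \in [s]$, $b \in \{0,1\}$ and $z$ is a work register. A $t$-probe query algorithm alternates $t$ probes with unitaries that depend on $x$ but not on $S$, and then measures its answer.

Without errors, one quantum probe still requires $s \ge m$~\cite{RSV02}. With errors, Radhakrishnan et al.\ raised the question of whether quantum probes significantly improve the dependence of the space on $\eps$. For $t$ probes and $n/m < \eps < 2^{-3t}$, they proved
\begin{equation}
\label{eq:rsv}
s = \Omega\left( \frac{n \lg(m/n)}{\delta^{1/6} \lg(1/\delta)} \right), \qquad \text{where } \delta = \eps^{1/t} \;.
\end{equation}
The upper bounds they compare with are classical. They are $O(\eps^{-2} n \lg m)$ for one probe and, by repetition, $O(\delta^{-4} n \lg m)$ for $t$ probes. Quantum savings have since been found for schemes that make no errors~\cite{DPR22}, and we refer to~\cite{DGPR26} for recent work on quantum retrieval. To our knowledge, however, the bounds above are still the best known in the bounded-error setting. In particular, they leave open whether one quantum probe is any better than one classical probe.

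\subsection{Main Results}
Our first result is a one-probe quantum scheme that is smaller than the scheme of~\cite{BMRV02} by a factor $1/\eps$. We call the error \emph{one-sided} if members of $S$ are accepted with probability $1$. Throughout, $m \ge 2$ and $1 \le n \le m$.

\begin{theorem}
\label{thm:upper}
For every $0 < \eps < 1$, there is a membership scheme with one quantum probe, error $\eps$ and
\[
s = O\left( \frac{n \lg m}{\eps} \right) .
\]
If $n \le 1/\eps$, then its error is one-sided.
\end{theorem}

Our second result replaces the exponent $1/6$ in~\eqref{eq:rsv} by $1$.

\begin{theorem}
\label{thm:lower}
Let $t \ge 1$ and $\eps \ge n/m$, and assume that $\delta = \eps^{1/t} \le 1/4$. Every membership scheme with $t$ quantum probes and error $\eps$ has
\[
s = \Omega\left( \frac{n \lg(m/n)}{\delta \lg(1/\delta)} \right) .
\]
If the probes are classical and $\eps^2 \ge n/m$, then $s = \Omega\left( \delta^{-2} n \lg(m/n)/\lg(1/\delta) \right)$. The hidden constants are absolute.
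\end{theorem}

In the usual regime $m \ge n^{1+\Omega(1)}$, the two theorems determine the space of one-probe quantum schemes to within a factor $O(\lg(1/\eps))$ for all $n/m \le \eps \le 1/4$. The classical part of Theorem~\ref{thm:lower} is a by-product of the proof. We state it because it shows that the saving in Theorem~\ref{thm:upper} cannot be had classically. For $t$ classical probes, the bound of~\cite{RSV02} has $\delta^{-2/5}$ in place of $\delta^{-2}$.

\paragraph{More Probes.}
Theorem~\ref{thm:lower} suggests that each probe should reduce the error by a factor $\delta$. A majority vote over repetitions of Theorem~\ref{thm:upper} only gains about $\sqrt{\delta}$ per probe. Our third result achieves the full rate at the cost of at most one additional probe.

\begin{theorem}
\label{thm:more}
Let $t \ge 1$, $0 < \eps < 1$ and $\delta = \eps^{1/t}$. There is a membership scheme with $t+1$ quantum probes, one-sided error $\eps$ and
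\[
s = O\left( \frac{n \lg m}{\delta} \right) .
\]
If $n \le 1/\delta$, then $t$ probes suffice.
\end{theorem}

For $t \ge 2$ quantum probes, the exponent of $1/\eps$ thus lies between $1/t$ and $1/(t-1)$, where the previous range was $1/(6t)$ to $4/t$.

Two gaps remain when $m \ge n^{1+\Omega(1)}$. First, for $t \ge 2$ and large $n$, we do not know whether the additional probe is needed. Second, we do not close the factor $\lg(1/\delta)$. This factor cannot simply be deleted from Theorem~\ref{thm:lower}, since the characteristic vector meets the bound at $t=1$ and $\eps = n/m$. Moreover, $m+1$ sign vectors of length $s$ with pairwise inner products at most $\sqrt{\eps}\, s$ in absolute value give a one-probe scheme for $n=1$, as in quantum fingerprinting~\cite{BCWW01}. The known bounds on the length of such codes have the same logarithmic gap, see~\cite{Alo09}. We also note that our schemes, like that of~\cite{BMRV02}, come from the probabilistic method and are not explicit.

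\section{Technical Overview}
We outline the proofs in the order in which they appear.

\paragraph{Smaller One-Probe Schemes.}
In the scheme of~\cite{BMRV02}, each element $x$ owns a random set $N(x)$ of about $D = \eps^{-1} \lg m$ cells, and a query reads one of them at random. Members must see mostly $+1$ and non-members must see mostly $-1$. The roughly $nD$ cells of the members can therefore fill only an $\eps$ fraction of the table, which accounts for the second factor of $1/\eps$.

We instead query with the test of Deutsch and Jozsa~\cite{DJ92}. Given a non-empty set $N$ of cells, the \emph{balance test} prepares the state $|N|^{-1/2} \sum_{i \in N} |i,1,0\rangle$, makes one probe, and measures the projection onto the initial state. It accepts with probability
\begin{equation}
\label{eq:test}
\Bigl( \frac{1}{|N|} \sum_{i \in N} \sigma_i \Bigr)^2 .
\end{equation}
A member must still see $+1$ in all but an $O(\eps)$ fraction of its cells. A non-member, however, only needs its cells to average to $O(\sqrt{\eps})$ in absolute value. The members may then fill a constant fraction of the table, and we can hope for $s = O(nD)$.

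The difficulty is to show that such a table exists for \emph{every} $S$. We have to balance up to $m$ non-members, which may be far more than the number of cells, and $S$ may be chosen so as to bias many of them. We treat heavy and light biases separately.

A non-member is \emph{heavy} if more than a constant fraction $\gamma$ of its cells belong to members. A union bound shows that there are fewer than $\eps |S|$ heavy elements. They are so few that each member can afford to give up its cells to them. Adapting the relabeling procedure of~\cite{BMRV02}, we obtain a \emph{core} $W$ that contains all but $\eps D$ cells of each member and at most $\gamma D$ cells of each non-member. We write $+1$ in the core.

The remaining light biases can lie anywhere between $\sqrt{\eps}$ and $\gamma$, and they have to be cancelled using only cells outside $W$. By duality, this is possible if no linear combination of the indicator vectors of the non-members has much more than half of its $\ell_1$ norm in $W$. Such inequalities are familiar from sparse recovery with expanders~\cite{BGI08}. We prove ours by showing that the biases in excess of $\sqrt{\eps}$ form a vector that is small in both $\ell_\infty$ and $\ell_2$.

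\paragraph{Sharper Lower Bound.}
Following~\cite{RSV02}, we form a matrix indexed by pairs of sets $S,T$. Its entry is a power of the product, over $x \in S$, of the inner products between the final states of query $x$ on $\sigma_S$ and on $\sigma_T$. Each row is a polynomial of low degree in the table, which bounds the rank from above. In~\cite{RSV02}, the sets are taken from a family with small intersections, and the power is made large enough for the matrix to be diagonally dominant. We use a product family and bound the rank from below by comparing the trace with the Frobenius norm, as in the bounds of Welch~\cite{Wel74} and Alon~\cite{Alo09}. The bound on the Frobenius norm factors over the $n$ elements, and nothing is lost in the exponent.

\paragraph{More Probes.}
For a \emph{fixed} set $S$, random sets $N(x)$ balance all non-members and no member has to give up a cell. A list of $O(n \lg m)$ random choices therefore contains a good one for every $S$. The index of that choice has a Hadamard encoding of length $O(n \lg m)$, and one quantum probe decodes it.

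\section{Space Upper Bound}
\label{sec:upper}
This section contains the proof of Theorem~\ref{thm:upper}. We construct a scheme with error $64\eps$, one-sided if $\eps n \le 1$. Applying the construction with $\eps/64$ in place of $\eps$ gives the theorem.

Let $\gamma = 1/14$ and $\eta = \sqrt{\eps}$. Fix an integer constant $C_0$ with
\begin{equation}
\label{eq:C0}
C_0 \ge 2e^2/\gamma \qquad \text{and} \qquad \gamma^2 C_0 \ge 2\ln(eC_0) + 4 \;.
\end{equation}
For a sufficiently large absolute constant $C_1$, set
\[
D = \lceil C_1 \eps^{-1} \ln m \rceil , \qquad s = C_0 n D , \qquad p = \frac{D}{s} = \frac{1}{C_0 n} \;.
\]
Note that $p \le 1/5$ and $2np \le \gamma$. Let $A \in \{0,1\}^{s \times m}$ have independent entries, each equal to $1$ with probability $p$.

\begin{notation}
We write $a_x$ for column $x$ of $A$, $N(x) \subseteq [s]$ for its support, and $N(Q) = \bigcup_{x \in Q} N(x)$. For $\beta \in \R^m$, let $\Phi(\beta) = \E \|A\beta\|_1$. For $u \in \{-1,0,1\}^s$ and $z \in [m]$, the \emph{bias} and the \emph{truncated excess bias} of $z$ are
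\[
Y_z(u) = \frac{1}{D} \Bigl( \dotp{a_z}{u} - p \sum_{i} u_i \Bigr)
\qquad \text{and} \qquad
w_z(u) = \min\bigl\{ \max\{ |Y_z(u)| - \eta , 0 \} ,\, 2\gamma \bigr\} \;.
\]
\end{notation}

We need the following two lower bounds on $\Phi$. Estimates of this type for sums of independent variables are classical (see e.g.~\cite{JS89}), and Appendix~\ref{app:phi} gives a short direct proof.

\begin{lemma}
\label{lem:phi}
For every $\beta \in \R^m$, we have $\Phi(\beta) \ge D |\sum_x \beta_x|$. Moreover, if $w \in [0,1]^m$ satisfies $\sum_x w_x^2 \le 1/(2p)$, then $\Phi(\beta) \ge (D/3) \sum_x w_x |\beta_x|$.
\end{lemma}

Consider the following four events.
\begin{itemize}
\item[$\Ev_1$:] Every $x \in [m]$ has $D/2 \le |N(x)| \le 2D$.
\item[$\Ev_2$:] For every $S' \subseteq [m]$ with $1 \le |S'| \le n$,
\begin{itemize}
\item[(a)] fewer than $\eps |S'|$ elements $z \notin S'$ have $|N(z) \cap N(S')| > \gamma D$, and
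\item[(b)] for every $Z \subseteq [m] \setminus S'$ with $|Z| < \eps |S'|$, some $x \in S'$ has $|N(x) \cap N(Z)| \le \eps D$.
\end{itemize}
\item[$\Ev_3$:] Every $u \in \{-1,0,1\}^s$ with at most $2nD$ non-zeros has $\sum_{z} w_z(u)^2 \le 2\gamma^2/p$.
\item[$\Ev_4$:] Every $\beta \in \R^m$ has $\|A\beta\|_1 \ge \Phi(\beta) - \eta D \|\beta\|_1$.
\end{itemize}

We first show that any $A$ for which all four events hold gives the desired scheme. For the next three claims, fix such an $A$ and a set $S$ with $|S| \le n$. The first claim deals with the heavy non-members. Its proof is the alternating procedure of~\cite{BMRV02}, run with different thresholds on the two sides.

\begin{claim}
\label{c:core}
There is a set $W \subseteq N(S)$ with $|N(x) \setminus W| \le \eps D$ for all $x \in S$ and $|N(z) \cap W| \le \gamma D$ for all $z \notin S$. If $\eps n \le 1$, we may take $W = N(S)$.
\end{claim}
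\begin{proof}
Let $S_0 = S$, and for $j \ge 0$ define
\[
Z_j = \{ z \notin S : |N(z) \cap N(S_j)| > \gamma D \} , \qquad
S_{j+1} = \{ x \in S_j : |N(x) \cap N(Z_j)| > \eps D \} \;.
\]
If $S_j \ne \emptyset$, then $|Z_j| < \eps |S_j|$ by $\Ev_2$(a), and hence $S_{j+1}$ is a proper subset of $S_j$ by $\Ev_2$(b). So $S_j$ and $Z_j$ are both empty from some point on. Let
\[
W = \bigcup_{j \ge 0} \bigl( N(S_j) \setminus N(Z_j) \bigr) \;.
\]
Each $x \in S$ lies in $S_j \setminus S_{j+1}$ for some $j$. Then $N(x) \setminus W \subseteq N(x) \cap N(Z_j)$, and this set has at most $\eps D$ cells.

For $z \notin S$, let $j$ be the least index with $z \notin Z_j$. The terms of the union with index $i < j$ miss $N(z)$, because $N(z) \subseteq N(Z_i)$. The other terms lie in $N(S_j)$. Thus $|N(z) \cap W| \le |N(z) \cap N(S_j)| \le \gamma D$.

Finally, if $\eps n \le 1$, then $Z_0 = \emptyset$ and so $W = N(S)$.
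\end{proof}

The next claim deals with the light biases and is the main step of the proof.

\begin{claim}
\label{c:dual}
Let $\beta \in \R^m$ vanish on $S$, and let $g = A\beta$. Then
\[
\sum_{i \in W} |g_i| \le \sum_{i \notin W} |g_i| + 3 \eta D \|\beta\|_1 \;.
\]
\end{claim}
\begin{proof}
Let $u_i = \sign(g_i)$ for $i \in W$ and $u_i = 0$ otherwise. By $\Ev_1$, the vector $u$ has at most $|N(S)| \le 2nD$ non-zeros, so $|p \sum_i u_i| \le 2npD \le \gamma D$. For $z \notin S$, Claim~\ref{c:core} gives $|\dotp{a_z}{u}| \le \gamma D$. Hence $|Y_z(u)| \le 2\gamma$, so the truncation in $w_z(u)$ has no effect and $|Y_z(u)| \le \eta + w_z(u)$. It follows that
\[
\sum_{i \in W} |g_i| = \sum_{z \notin S} \beta_z \dotp{a_z}{u}
\le \gamma D \Bigl| \sum_z \beta_z \Bigr| + D \sum_z w_z(u) |\beta_z| + \eta D \|\beta\|_1 \;.
\]
By Lemma~\ref{lem:phi}, the first term on the right is at most $\gamma \Phi(\beta)$. By $\Ev_3$, the lemma also applies to the vector with entries $w_z(u)/(2\gamma)$, so the second term is at most $6\gamma \Phi(\beta)$. Since $7\gamma = 1/2$, the event $\Ev_4$ gives
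\[
\sum_{i \in W} |g_i| \le \frac{\Phi(\beta)}{2} + \eta D \|\beta\|_1 \le \frac{\|g\|_1}{2} + \frac{3}{2}\, \eta D \|\beta\|_1 \;.
\]
Multiplying by $2$ and subtracting $\sum_{i \in W} |g_i|$ proves the claim.
\end{proof}

\begin{claim}
\label{c:table}
There is a table $\sigma_S \in \{-1,1\}^s$ that equals $1$ on $W$ and has $|\dotp{a_z}{\sigma_S}| \le 4 \eta D$ for all $z \notin S$.
\end{claim}
\begin{proof}
Let $V$ be the set of $v \in [-1,1]^s$ that equal $1$ on $W$, and let $B$ be the set of $\beta \in \R^m$ that vanish on $S$ and have $\|\beta\|_1 \le 1$. Both sets are convex and compact. By the minimax theorem and Claim~\ref{c:dual},
\[
\min_{v \in V} \max_{\beta \in B} \dotp{A\beta}{v}
= \max_{\beta \in B} \Bigl( \sum_{i \in W} (A\beta)_i - \sum_{i \notin W} |(A\beta)_i| \Bigr) \le 3 \eta D \;.
\]
So some $v \in V$ has $|\dotp{a_z}{v}| \le 3\eta D$ for all $z \notin S$.

Now draw independent signs $\sigma_i$ with $\E \sigma_i = v_i$. They equal $1$ on $W$. Since $|N(z)| \le 2D$, Hoeffding's inequality gives
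\[
\Pr\bigl[ |\dotp{a_z}{\sigma - v}| > \eta D \bigr] \le 2 e^{-\eps D/4} < 1/m
\]
for each $z$. By a union bound, some outcome has the required property.
\end{proof}

We store $S$ as $\sigma_S$ and answer query $x$ with the balance test on $N(x)$. Recall that $|N(x)| \ge D/2$. By~\eqref{eq:test}, a non-member is accepted with probability at most $(8\eta)^2 = 64\eps$. For a member, at most a $2\eps$ fraction of its cells lie outside $W$. Its cells thus average to at least $1 - 4\eps$, and it is accepted with probability at least $1 - 8\eps$. If $\eps n \le 1$, then $W = N(S)$ and members are always accepted.

To finish the proof of Theorem~\ref{thm:upper}, we show that the four events hold together with positive probability. By the Chernoff bound, $\Ev_1$ fails with probability at most $2m e^{-D/8} \le 1/10$. The following three claims handle the other events.

\begin{claim}
The probability that $\Ev_1$ holds and $\Ev_2$ fails is at most $1/10$.
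\end{claim}
\begin{proof}
Fix disjoint sets $P,Q \subseteq [m]$ and a number $\theta > 0$ with $2ep|Q|/\theta \le 1/e$. Condition on the columns in $Q$, and suppose that $|N(Q)| \le 2D|Q|$. The variables $|N(y) \cap N(Q)|$ for $y \in P$ are then independent binomials with mean $\mu \le 2pD|Q|$. Each exceeds $\theta D$ with probability at most $(e\mu/(\theta D))^{\theta D} \le e^{-\theta D}$. Therefore
\begin{equation}
\label{eq:PQ}
\Pr\bigl[ \Ev_1 \text{ holds and } |N(y) \cap N(Q)| > \theta D \text{ for all } y \in P \bigr] \le e^{-\theta D |P|} \;.
\end{equation}

Let $k = |S'|$. If (a) fails for $S'$, then the overlaps in~\eqref{eq:PQ} occur with $Q = S'$, $\theta = \gamma$ and some $P$ of size $\lceil \eps k \rceil \le k$. If (b) fails, they occur with $P = S'$, $\theta = \eps$ and some $Q$ of size less than $\eps k$. In both cases, \eqref{eq:C0} gives $2ep|Q|/\theta \le 1/e$, and the bound in~\eqref{eq:PQ} is at most $e^{-\gamma \eps D k}$. In each case there are at most $m^k (m+1)^k \le m^{3k}$ pairs $(P,Q)$. The total probability is thus at most $2 \sum_{k \ge 1} (m^3 e^{-\gamma \eps D})^k \le 1/10$.
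\end{proof}

\begin{claim}
$\Pr[\Ev_3] \ge 9/10$.
\end{claim}
\begin{proof}
Fix $u$ with at most $2nD$ non-zeros. The variable $D\, Y_z(u)$ is a sum of independent centered terms that are bounded by $1$ in absolute value, and its variance is at most $2npD \le \gamma D$. For $0 \le y \le \eta + 2\gamma < 8/7$, Bernstein's inequality gives
\[
\Pr[\, |Y_z(u)| > y \,] \le 2 \exp\left( - \frac{D y^2}{2\gamma + 2y/3} \right) \le 2 e^{-D y^2} \;.
\]
Hence $\Pr[w_z(u) > \tau] \le 2 e^{-\eps D - D\tau^2}$ for $0 \le \tau \le 2\gamma$, and
\[
\E\, e^{D w_z(u)^2/2}
= 1 + \int_0^{2\gamma} D \tau\, e^{D\tau^2/2} \Pr[w_z(u) > \tau] \, d\tau
\le 1 + 2 e^{-\eps D} \le 1 + \frac{1}{m} \;.
\]
The variables $w_z(u)$ for $z \in [m]$ are independent, so $\E \exp\bigl( (D/2) \sum_z w_z(u)^2 \bigr) \le e$. By Markov's inequality,
\[
\Pr\Bigl[ \sum_z w_z(u)^2 > 2\gamma^2/p \Bigr] \le e^{1 - \gamma^2 D/p} = e^{1 - \gamma^2 C_0 n D} \;.
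\]
The number of choices for $u$ is at most $2^{2nD} (es/(2nD))^{2nD} = (eC_0)^{2nD}$. By~\eqref{eq:C0} and a union bound, $\Ev_3$ fails with probability at most $e^{1 - 4nD} \le 1/10$.
\end{proof}

For the last event, we use the following consequence of symmetrization and the Ledoux--Talagrand contraction principle.

\begin{lemma}[{see~\cite[Section 11.3]{BLM13}}]
\label{lem:contraction}
Let $R_1,\dots,R_s$ be independent bounded random vectors in $\R^m$, and let $r_1,\dots,r_s$ be independent uniform signs, independent of the $R_i$. For every bounded set $B \subseteq \R^m$,
\[
\E \sup_{\beta \in B} \sum_{i=1}^s \bigl( \E |\dotp{R_i}{\beta}| - |\dotp{R_i}{\beta}| \bigr)
\le 2\, \E \sup_{\beta \in B} \sum_{i=1}^s r_i \dotp{R_i}{\beta} \;.
\]
\end{lemma}

\begin{claim}
$\Pr[\Ev_4] \ge 9/10$.
\end{claim}
\begin{proof}
Let $\Delta = \sup_{\|\beta\|_1 \le 1} (\Phi(\beta) - \|A\beta\|_1)$. Then $\Delta \ge 0$, and by homogeneity $\Ev_4$ is the event $\Delta \le \eta D$. Lemma~\ref{lem:contraction}, applied to the rows of $A$, gives $\E \Delta \le 2\, \E \max_x |\dotp{a_x}{r}|$. For $|\lambda| \le 1$, we have
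\[
\E\, e^{\lambda \dotp{a_x}{r}} = \bigl( 1 + p(\cosh \lambda - 1) \bigr)^s \le e^{D\lambda^2} \;.
\]
Taking $\lambda = \sqrt{\ln(2m)/D} \le 1$ and using Jensen's inequality, we get
\[
\E \max_x |\dotp{a_x}{r}| \le \frac{\ln(2m) + D\lambda^2}{\lambda} = 2\sqrt{D \ln(2m)} \;.
\]
For large enough $C_1$, this gives $\E\Delta \le \eta D/10$, and the claim follows from Markov's inequality.
\end{proof}

All four events thus hold with probability at least $6/10$, which proves Theorem~\ref{thm:upper}.

\section{Space Lower Bound}
We now prove Theorem~\ref{thm:lower}. Its hypotheses give $m/n \ge 1/\eps \ge 4$. So $q = \lfloor m/n \rfloor$ satisfies $q \ge m/(2n)$ and $\lg q \ge \frac12 \lg(m/n)$. Choose $n$ disjoint groups of $q$ elements of $[m]$. The hard family $\F$ consists of the $q^n$ sets that are formed by taking one element from each group.

Fix a scheme with error $\eps$ and tables $\sigma_S \in \{-1,1\}^s$. Since $\eps < 1/2$, distinct sets have distinct tables, and therefore
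\begin{equation}
\label{eq:counting}
s \ge n \lg q \;.
\end{equation}
Both parts of the theorem follow from the next lemma, which we prove after applying it.

\begin{lemma}
\label{lem:poly}
Let $0 < \theta \le 1/44$ satisfy $\theta^t \ge 1/q$. Suppose that for every $S \in \F$ and $x \in S$, there is a complex polynomial $f_{S,x}$ of degree at most $t$ in $s$ variables such that
\begin{enumerate}
\item $f_{S,x}(\sigma_S)$ is real and at least $1/2$,
\item $|f_{S,x}(\sigma_T)| \le 1$ for all $T \in \F$, and
\item $|f_{S,x}(\sigma_T)|^2 \le \theta^t$ for all $T \in \F$ with $x \notin T$.
\end{enumerate}
Then $s \ge n \lg q/(88\, \theta \lg(1/\theta))$.
\end{lemma}

Consider first a quantum scheme. Let $\psi_x(\sigma)$ be the final state of query $x$ on table $\sigma$. Each probe multiplies every amplitude by $1$ or by a single $\sigma_i$, so the amplitudes of $\psi_x(\sigma)$ are polynomials of degree at most $t$ in $\sigma$~\cite{BBC01}. Define
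\[
f_{S,x}(\sigma) = \psi_x(\sigma_S)^* \, \psi_x(\sigma) \;.
\]
The states are unit vectors, so conditions 1 and 2 hold. Let $\Pi$ be the projection onto the accepting subspace. If $x \in S \setminus T$, then $\|(I - \Pi)\psi_x(\sigma_S)\|_2 \le \sqrt{\eps}$ and $\|\Pi \psi_x(\sigma_T)\|_2 \le \sqrt{\eps}$. Splitting the inner product along $\Pi$ and $I - \Pi$ gives $|f_{S,x}(\sigma_T)| \le 2\sqrt{\eps}$.

Condition 3 therefore holds with $\theta = 4\delta$, and $\theta^t \ge 4\eps \ge 4n/m \ge 1/q$. If $\theta \le 1/44$, then Lemma~\ref{lem:poly} gives the claimed bound. Otherwise $1/176 < \delta \le 1/4$, and the bound follows from~\eqref{eq:counting}.

For a classical scheme, let $f_{S,x}(\sigma)$ be the probability that query $x$ accepts on table $\sigma$. It is an average of decision trees of depth at most $t$, and hence a polynomial of degree at most $t$. The three conditions hold with $\theta = 2\delta^2$, and $\theta^t \ge 2\eps^2 \ge 2n/m \ge 1/q$. Again we use Lemma~\ref{lem:poly} if $\theta \le 1/44$, and~\eqref{eq:counting} otherwise. This proves Theorem~\ref{thm:lower}.

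\begin{proof}[Proof of Lemma~\ref{lem:poly}]
Let $k = \lfloor \lg q/(t \lg(1/\theta)) \rfloor$ and $d = ntk$. The assumption $\theta^t \ge 1/q$ gives $k \ge 1$, so
\[
q\, \theta^{tk} \ge 1 \qquad \text{and} \qquad d \ge \frac{n \lg q}{2 \lg(1/\theta)} \;.
\]
Define a matrix $M$, with rows and columns indexed by $\F$, by
\[
M_{S,T} = \prod_{x \in S} f_{S,x}(\sigma_T)^k \;.
\]
Every row of $M$ lists the values of a polynomial of degree at most $d$ at the points $\sigma_T$. Counting monomials, we get
\begin{equation}
\label{eq:rankupper}
\rank M \le \binom{s+d}{d} \le \bigl( e(1 + s/d) \bigr)^d \;.
\end{equation}

Condition 1 gives $\tr M \ge q^n 2^{-kn}$. Conditions 2 and 3 give $|M_{S,T}|^2 \le \theta^{tk |S \setminus T|}$. In each group, $T$ either agrees with $S$ or takes one of the $q-1$ other elements. Hence, for every $S$,
\[
\sum_{T \in \F} |M_{S,T}|^2 \le \bigl( 1 + (q-1)\theta^{tk} \bigr)^n \le \bigl( 2 q\, \theta^{tk} \bigr)^n \;.
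\]
The trace of a matrix is at most the sum of its singular values in absolute value, so the Cauchy--Schwarz inequality gives $|\tr M|^2 \le \rank M \cdot \|M\|_F^2$. It follows that
\begin{equation}
\label{eq:ranklower}
\rank M \ge \frac{q^{2n}\, 4^{-kn}}{q^n (2q\,\theta^{tk})^n} = \bigl( 2 \cdot 4^k \theta^{tk} \bigr)^{-n} \ge (8\theta)^{-d} \;.
\end{equation}
Comparing~\eqref{eq:rankupper} and~\eqref{eq:ranklower} gives $s/d \ge 1/(8e\theta) - 1 \ge 1/(44\,\theta)$, where the last step uses $\theta \le 1/44$. The lower bound on $d$ completes the proof.
\end{proof}

\section{Schemes with More Probes}
It remains to prove Theorem~\ref{thm:more}. If $n \le 1/\delta$, then Theorem~\ref{thm:upper} gives a one-probe scheme with one-sided error $\delta$ and the required space. We run its query $t$ times and accept if all runs accept.

For general $n$, we let the sets $N(x)$ depend on $S$ through a short seed. Romashchenko~\cite{Rom11} used this idea to obtain one-sided error classically, in a model where the seed is cached and can be read for free. We shorten the seed by the argument of Newman~\cite{New91} and read it from the table with the algorithm of Bernstein and Vazirani~\cite{BV97}.

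Let $D = \lceil 2\delta^{-1} \ln(4m) \rceil$. The main part of the table has $D$ rows of $2n$ cells. A function $h : [m] \times [D] \to [2n]$ assigns to $x$ the $D$ cells $N_h(x) = \{ (j,h(x,j)) : j \in [D] \}$. Given $h$ and $S$, we fill row $j$ by writing $+1$ in the cells $h(x,j)$ with $x \in S$, and then in the first unused cells of the row until exactly $n$ cells hold $+1$. The other $n$ cells hold $-1$. We call $h$ \emph{good} for $S$ if, for every $z \notin S$, the cells in $N_h(z)$ average to at most $\sqrt{\delta}$ in absolute value.

\begin{claim}
Let $K$ be the least power of two greater than $n \lg(m+1)$. There are functions $h_0,\dots,h_{K-1}$ such that, for every $S$ with $|S| \le n$, at least one of them is good for $S$.
\end{claim}
\begin{proof}
Fix $S$ and draw $h$ uniformly at random. The table depends only on the restriction of $h$ to $S \times [D]$, and each of its rows is balanced. Conditioned on this restriction, the cells of any $z \notin S$ therefore hold $D$ independent uniform signs. By Hoeffding's inequality and a union bound, $h$ fails to be good with probability at most $2m e^{-\delta D/2} \le 1/2$.

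Now draw $K$ functions independently. There are at most $(m+1)^n$ sets $S$, so the probability that some set has no good function is at most $(m+1)^n 2^{-K} < 1$.
\end{proof}

To store $S$, choose an index $k$ such that $h_k$ is good for $S$, and fill the main part of the table using $h_k$. View $k$ as a vector in $\{0,1\}^{\lg K}$, and append $K$ cells that hold $(-1)^{\dotp{k}{y}}$ for $y \in \{0,1\}^{\lg K}$. The total space is $2nD + K = O(\delta^{-1} n \lg m)$.

A query $x$ first probes the uniform superposition over the appended cells and applies the Hadamard transform, which gives $k$ with certainty. It then runs the balance test $t$ times on $N_{h_k}(x)$ and accepts if all runs accept. As usual, the intermediate measurements can be deferred to the end. By~\eqref{eq:test}, a member is always accepted, and a non-member is accepted with probability at most $\delta^t = \eps$. This proves Theorem~\ref{thm:more}.

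\appendix

\section{Proof of Lemma~\ref{lem:phi}}
\label{app:phi}

\begin{proof}
Let $\xi_1,\dots,\xi_m$ be independent Bernoulli variables with mean $p$, and let $X = \sum_x \xi_x \beta_x$. Then $\Phi(\beta) = s\, \E|X|$. Since $sp = D$, the first bound follows from $\E|X| \ge |\E X|$.

For the second bound, let $\xi'$ be an independent copy of $\xi$ and put $\zeta = \xi - \xi'$. Each $\zeta_x$ takes the values $1$ and $-1$ with probability $p(1-p)$ each, and is $0$ otherwise. Let $\omega_x = \sign(\beta_x) w_x$. By the triangle inequality and $|\sin| \le 1$,
\[
2\, \E|X| \ge \E \Bigl| \sum_x \zeta_x \beta_x \Bigr| \ge \sum_x \beta_x\, \E\Bigl[ \zeta_x \sin\Bigl( \sum_y \zeta_y \omega_y \Bigr) \Bigr] \;.
\]
The $\zeta_y$ are independent and symmetric. Taking the imaginary part of $\E[\zeta_x \prod_y e^{\mathrm{i} \zeta_y \omega_y}]$ therefore gives
\[
\E\Bigl[ \zeta_x \sin\Bigl( \sum_y \zeta_y \omega_y \Bigr) \Bigr]
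= 2p(1-p) \sin(\omega_x) \prod_{y \ne x} \bigl( 1 - 2p(1-p)(1 - \cos \omega_y) \bigr) \;.
\]
The factor indexed by $y$ is at least $1 - p w_y^2 \ge 0$, so the product is at least $1 - p \sum_y w_y^2 \ge 1/2$. Also, $\beta_x \sin(\omega_x) = |\beta_x| \sin(w_x) \ge \frac56 |\beta_x| w_x$, because $0 \le w_x \le 1$. Using $p \le 1/5$, we conclude that
\[
2\, \E|X| \ge \frac56\, p(1-p) \sum_x w_x |\beta_x| \ge \frac{2p}{3} \sum_x w_x |\beta_x| \;.
\]
Multiplying by $s/2$ gives the second bound.
\end{proof}

\end{document}
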